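# The agreement exponent of a Turing degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a bound $h$, the mass problem $\mathrm{IOE}(h)$ asks for a function that agrees infinitely often with every computable function below $h$. We classify these problems for all power bounds: for reals $0<\alpha<\beta$, the problems $\mathrm{IOE}(n^\alpha)$ and $\mathrm{IOE}(n^\beta)$ are Muchnik equivalent if and only if $\beta<1$.

The supremum of the $\alpha$ for which an oracle solves $\mathrm{IOE}(n^\alpha)$ takes precisely the values in $\{0\}\cup[1,\infty]$. Like the $\Gamma$-value, this invariant compares an oracle with the computable functions. Unlike the $\Gamma$-value, it has a continuous spectrum.

The same classification holds in set theory. For $\beta<1$, ZFC proves that the bounds $n^\alpha$ and $n^\beta$ give the same cardinal characteristics. For $\beta\ge1$, one ccc model separates both dual pairs. The main ingredient is a sharp lower bound for a finite game with any fixed number of rounds.

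## 1. Introduction

One way to measure the strength of an oracle is to compare the functions it computes with the computable ones. The $\Gamma$-value of Andrews, Cai, Diamondstone, Jockusch and Lempp [2] was designed to do this by a real number. Monin [15] showed that it only takes the values $0$, $1/2$ and $1$. Monin and Nies [17] proved a similar collapse for its dual. They noted that these results work against the original aim, which was to obtain a fine scale.

Their proofs reduce questions about density to the problems $\mathrm{IOE}(h)$ with doubly exponential $h$. We show that the same problems do provide a fine scale when $h$ has polynomial growth.

### 1.1. Defining the exponent

Let $\mathrm{IOE}(h)$ be the set of $f\colon\omega\to\omega$ such that $\exists^\infty n\,[f(n)=z(n)]$ for each computable $z<h$. We write $\mathcal A\le_W\mathcal B$ if every member of $\mathcal B$ computes a member of $\mathcal A$. Increasing $h$ makes $\mathrm{IOE}(h)$ smaller, and so harder to solve.

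For a real $\alpha>0$ let $p_\alpha(n)=\lceil (n+2)^\alpha\rceil$, and write $\mathrm{IOE}(n^\alpha)$ for $\mathrm{IOE}(p_\alpha)$. The *agreement exponent* of an oracle $A$ is
$$\iota(A)=\sup\{\alpha>0 : A\text{ computes a member of }\mathrm{IOE}(n^\alpha)\},$$
where $\sup\emptyset=0$. Computable oracles have exponent $0$. An oracle of hyperimmune degree computes a function that agrees infinitely often with every computable function (see [17]), so its exponent is $\infty$.

### 1.2. The hierarchy

Two separation theorems are the closest earlier work. Monin and Nies [16] showed that $\mathrm{IOE}(F)<_W\mathrm{IOE}(G)$ for order functions $F<G$ with $\sum 1/F(n)=\infty$ and $\sum1/G(n)<\infty$. This separates $n^\alpha$ from $n^\beta$ when $\alpha\le1<\beta$. With Miller [17, Section 5], they found for each $F$ some $G$ that gives a strictly harder problem. For polynomial $F$, their $G$ is triply exponential. Neither theorem distinguishes, say, $n^2$ from $n^{100}$.

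**Theorem 1.1.** *Let $\alpha>0$ be a real.*

1. *If $\alpha<\beta<1$, then $\mathrm{IOE}(n^\alpha)\equiv_W\mathrm{IOE}(n^\beta)$.*
2. *There is $f\in\mathrm{IOE}(n^\alpha)$ that computes no member of $\mathrm{IOE}(n^\beta)$ for any $\beta>\alpha$ with $\beta\geq1$.*

**Corollary 1.2.** *The range of $\iota$ is $\{0\}\cup[1,\infty]$.*

Indeed, (1) excludes the values in $(0,1)$, and (2) realizes each real $\alpha\ge1$.

It was left open in [17, Section 6] whether $\mathrm{IOE}(F)<_W\mathrm{IOE}(\lambda n.F(n^2))$ always holds. For $F$ of growth $n^\alpha$, the theorem gives a strict inequality when $\alpha>1/2$ and an equivalence when $\alpha<1/2$.

### 1.3. Cardinal characteristics

Write $x\ne^*y$ if $x(n)\neq y(n)$ for almost all $n$. Following [17]:

- $\mathfrak b(\ne^*,h)$ is the least size of a family $\mathcal X$ of functions such that no $y<h$ satisfies $x\ne^*y$ for all $x\in \mathcal X$.
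- $\mathfrak d(\ne^*,h)$ is the least size of a family $\mathcal Y$ of functions below $h$ such that each $x$ satisfies $x\neq^*y$ for some $y\in \mathcal Y$.

Let $\mathfrak b_\alpha$ and $\mathfrak d_\alpha$ be these cardinals for $h=p_\alpha$. As $\alpha$ grows, $\mathfrak b_\alpha$ is nondecreasing and $\mathfrak d_\alpha$ is nonincreasing.

Goldstern and Shelah [8] observed that the random model separates $\mathfrak d(\neq^*,h)$ for convergent and divergent $\sum1/h(n)$. Many further separations were obtained by Kamo and Osuga [13], Klausner and Mejía [14], and Cardona, Klausner and Mejía [5]. These use specially constructed, very rapidly growing parameters. To our knowledge, no two powers with exponents above $1$ had been separated.

**Theorem 1.3.** *Let $0<\alpha<\beta$.*

1. *If $\beta<1$, then $\mathfrak b_\alpha=\mathfrak b_\beta$ and $\mathfrak d_\alpha=\mathfrak d_\beta$.*
2. *If $\beta\ge1$, then some ccc forcing makes $\mathfrak b_\alpha<\mathfrak b_\beta$ and $\mathfrak d_\beta<\mathfrak d_\alpha$.*

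### 1.4. The method

If an oracle fails to solve $\mathrm{IOE}(g)$, then every function it computes is eventually avoided by a computable function below $g$. This can be used repeatedly, with each function depending on the earlier answers. Such sequential composition appears in Blass [3] and in Greenberg, Kuyper and Turetsky [10]; compare the games of Hirschfeldt and Jockusch [11]. Two rounds give the coincidences below exponent $1$. A separation has to defeat every finite number of rounds.

Theorem 4.1 does this with the optimal exponent, and it is our main contribution. Its proof borrows three ideas from combinatorics:

- exposing the predictable coordinates of a distribution, as in [9];
- conditioning on samples to make further samples nearly independent, as in [18];
- replacing sunflowers by their kernels [19], where the kernels are found by maximizing spread [1].

The forcing in Section 6 is that of [13], and the preservation argument follows Judah and Shelah [12] and Brendle [4]. We use standard facts on entropy [6]. Logarithms are to base $2$.

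## 2. Defining ranks based on queries

Let $h,g\colon\omega\to\omega\setminus\{0,1\}$, with $g$ nondecreasing and unbounded. Let $L\ge1$ and $\ell\ge0$.

A *$(g,L,\ell)$-query* is a function $F$ on $\omega$ such that $F(n)\subsetneq\{0,\dots,g(n)-1\}$ and $|F(n)|\le L$ for all $n$, and $F(n)=\emptyset$ for $n<\ell$. A partial function $w$ *meets* $F$ if $w(n)\in F(n)$ for some $n$. Otherwise it *avoids* $F$.

**Definition 2.1.** Let $C$ be a finite set of functions from a common finite interval to $\omega$. We define ranks for the parameters $(h,g,L,\ell)$.

- $C$ has *rank $\le0$* if some $x<h$ differs from every $y\in C$ at every position of the interval.
- $C$ has *rank $\le r+1$* if there are $(g,L,\ell)$-queries $F_y$, for $y\in C$, such that for each $w<g$ the set
$$C_w=\{y\in C: w\text{ avoids }F_y\}$$
has rank $\le r$.

We say *rank $>r$* for the negation of rank $\le r$.

Think of $y\in C$ as hidden. In each round a helper who knows $y$ poses a query, and an adversary supplies some $w$ avoiding it. From the adversary's answers alone, we must name an $x<h$ that differs from $y$ everywhere.

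**Fact 2.2.**

(i) *Having rank $\le r$ is preserved by increasing $r$, $L$ or $h$, and by passing to a subset. It is also preserved by restricting all members to a subinterval, and by prefixing the same string to all members.*

(ii) *If $g(m)>Lt$, then a string below $g$ of length $m$ that avoids $t$ given queries extends to some $w<g$ avoiding them. Hence the queries in Definition 2.1 may be taken empty from the first $m$ with $g(m)>L|C|$ onwards. In particular, rank $\le r$ is decidable for computable $g$ and $h$.*

Part (i) follows by induction on $r$. For restrictions, give each shortened function the query of one of its extensions in $C$. Part (ii) holds because $t$ queries exclude at most $Lt$ values at any position.

## 3. Coincidences below exponent 1

We begin with a random code, as in zero-error list decoding [7].

**Lemma 3.1.** *For each rational $0<\beta<1$ there is $c\in\omega$ with the following property. Let $(b_k)_{k\ge1}$ be computable and nondecreasing with $b_k\ge k$. Split $\omega$ into consecutive intervals $D_k$ of length $b_k^c$. For almost all $k$ one can compute a map*
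$$E_k\colon\{0,1\}^{b_k}\to\prod_{n\in D_k}p_\beta(n)$$
*such that each $v$ in this product differs everywhere from $E_k(\sigma)$ for fewer than $b_k^c$ strings $\sigma$.*

*Proof.* Choose $c$ with $c-(c+1)\beta\ge2$. Write $b=b_k$ and $q=b^c$, and let $m$ be the maximum of $p_\beta$ on $D_k$. Then $m=O(b^{(c+1)\beta})$, so $q/m=\Omega(b^2)$.

Choose the codewords uniformly and independently. A fixed $v$ differs everywhere from the codewords of $q$ fixed strings with probability at most $e^{-q^2/m}$. There are at most $(m2^b)^q$ choices of $v$ and the strings. For large $k$ the product of these two numbers is below $1$. So a suitable map exists, and we find it by search. ∎

*Proof of Theorems 1.1(1) and 1.3(1).* By monotonicity we may take $\alpha<\beta<1$ rational. We define computable operators such that, for $x<p_\alpha$ and $v_1,v_2<p_\beta$,
$$v_1\ne^*\Phi_1(x)\ \text{ and }\ v_2\ne^*\Phi_2(x,v_1)\quad\Longrightarrow\quad\Phi_3(v_1,v_2)\ne^*x, \tag{1}$$
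where $\Phi_3(v_1,v_2)<p_\alpha$. Finitely many $k$ may be treated arbitrarily in what follows.

View $x{\restriction}[2^k,2^{k+1})$ as a bit string $\sigma_k$ of length $4^k$. Let $\Phi_1(x)$ be the concatenation of the codewords of the $\sigma_k$ given by Lemma 3.1. Given $v_1$, list the strings whose $k$-th codeword differs everywhere from $v_1$. This list has fewer than $4^{ck}$ members, and it contains $\sigma_k$ for almost all $k$.

The position of $\sigma_k$ in the list is a bit string of length $2ck$. (Use the zero string if $\sigma_k$ is absent.) Encode these strings by Lemma 3.1 with $b_k=2ck$ to obtain $\Phi_2(x,v_1)$.

Given $v_2$, fewer than $(2ck)^c$ candidates for $\sigma_k$ remain. For large $k$ this number is below $p_\alpha(2^k)$. So we can define $\Phi_3(v_1,v_2)$ on $[2^k,2^{k+1})$ to differ everywhere from all candidates. This gives (1).

Now let $x\in\mathrm{IOE}(n^\alpha)$; by truncating, assume $x<p_\alpha$. If $x$ computed no member of $\mathrm{IOE}(n^\beta)$, we could choose first $v_1$ and then $v_2$ computable so that the hypothesis of (1) holds. The conclusion of (1) would contradict the choice of $x$.

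Given fewer than $\mathfrak b_\beta$ functions $x$, we can choose $v_1$ and then $v_2$ for all of them at once. So $\mathfrak b_\beta\le\mathfrak b_\alpha$. If $\mathcal Y$ witnesses $\mathfrak d_\beta$, then $\Phi_3[\mathcal Y\times \mathcal Y]$ shows that $\mathfrak d_\alpha\le\mathfrak d_\beta$. ∎

The same code shows that the coincidence stops at exponent $1$.

**Lemma 3.2.** *Let $0<\alpha<1$ be rational, and fix $r,L$. There are intervals $D$, with arbitrarily large minimum, such that $\prod_{n\in D}p_\alpha(n)$ has rank $>r$ for $(p_\alpha,p_1,L,0)$.*

*Proof.* Apply Lemma 3.1 to $\alpha$ with $b_k=k$, and let $C$ be the range of $E_k$. Then $|C|\ge2^k/k^c$, and subsets of $C$ of rank $\le0$ have fewer than $k^c$ members.

Suppose all subsets of rank $\le j$ have fewer than $t$ members, where $t\ge2$. A random string below $p_1$ of length $Lt$ avoids a given query with probability at least
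$$\prod_{n<Lt}\max\Big\{1-\frac L{n+2},\ \frac1{n+2}\Big\}\ge t^{-e},$$
where $e$ depends only on $L$. So among any $t^{e+1}$ queries, some $t$ are avoided by one such string. By Fact 2.2(ii), they are avoided by one $w<p_1$. Hence subsets of rank $\le j+1$ have fewer than $t^{e+1}$ members.

It follows that subsets of rank $\le r$ have size $k^{O(1)}$. For large $k$ this is less than $|C|$. ∎

## 4. A lower bound above exponent 1

**Theorem 4.1.** *Let $1\le\alpha<\beta$ and $g=p_\beta$. Suppose that*
$$r\sigma<1-\alpha/\beta,\qquad\text{where }\ \sigma=\sum_{n\ge\ell}L/g(n).$$
*For all large $N$ and all $M$ with $2\le M\le N^\alpha$, the set $M^N$ of functions from $N$ to $M$ has rank $>r$ for the parameters $(M,g,L,\ell)$.*

The proof takes up this section, and we first describe it informally. A set of rank $0$ comes with $N$ pairs $(i,x(i))$, none of which belongs to the graph of any of its members. Working backwards through the rounds, we maintain a distribution on pairs such that each member of the set contains only a small part of a random sample.

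To pass a round, we draw samples for many possible answers $w$. They must be arranged so that a single query cannot exclude most of these answers. This costs entropy in the index $i$. The amount lost is at most about $1/\beta$ times the entropy gained by the whole pair. Since a value carries at most $\alpha\log N$ bits, the index keeps some of its entropy however many rounds there are. But then a large part of a sample lies on the graph of one function, so the set is not $M^N$.

### 4.1. Scores

Fix $\gamma\in(\alpha,\beta)$ with $r\sigma<1-\alpha/\gamma$. Throughout, $K\ge\log N$ is an integer. Asymptotic notation refers to $N\to\infty$, with constants depending only on $\alpha,\beta,\gamma,L$.

A *token* is a pair $\xi=(i,z)\in N\times M$. A function $y$ *contains* it if $y(i)=z$.

**Definition 4.2.** Let $C\subseteq M^N$. For a tuple $\pi$ of tokens, $\mathrm{val}(C,\pi)$ is the largest fraction of the entries of $\pi$ contained in a single $y\in C$. It is $0$ if $C$ is empty.

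For a distribution $Q$ on tokens, $\mathrm{val}_K(C,Q)$ is the expectation of $\mathrm{val}(C,\pi)$ for $K$ independent draws from $Q$. With $(i,z)$ distributed according to $Q$, put
$$\Psi(Q)=\frac{H(i,z)+(\gamma-1)H(i)}{\log N},\qquad \mathrm{sc}_K(C)=\max_Q\big(\Psi(Q)-\gamma\,\mathrm{val}_K(C,Q)\big).$$

The function $\Psi$ is concave, and $0\le\Psi\le\alpha+\gamma$. Averaging over subtuples shows that $\mathrm{val}_K$ is nonincreasing in $K$. So the *score* $\mathrm{sc}_K$ is nondecreasing in $K$.

**Claim 4.3.** *If $C$ has rank $\le0$, then $\mathrm{sc}_K(C)\ge\gamma$. If $K=N^{o(1)}$, then $\mathrm{sc}_K(M^N)\le\alpha+o(1)$.*

*Proof.* If $x$ witnesses rank $\le 0$, let $Q$ be uniform on the tokens $(i,x(i))$. Then $\Psi(Q)=\gamma$ and the value is $0$.

For the second statement, take any $Q$. Let $q$ be the total mass of the indices that have probability below $K^{-2}$. Then $H(i)\le1+2\log K+q\log N$, so $\Psi(Q)\le\alpha+\gamma q+o(1)$.

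A given entry of the sample has an index that occurs in no other entry with probability at least $q-1/K$. One function contains all such entries. So $\mathrm{val}_K(M^N,Q)\ge q-1/K$. ∎

We will twice use the following observation on mixtures.

**Fact 4.4.** *Let $Q$ be the average of $Q_1,\dots,Q_p$. A sample of $pn$ independent draws from $Q$ can be coupled with one consisting of $n$ independent draws from each $Q_c$ so that, up to order, they differ in an expected fraction at most $n^{-1/2}$ of the entries.*

This holds because the number of draws from $Q$ that use $Q_c$ has mean $n$ and variance at most $n$.

### 4.2. Sunflowers

Put
$$k=K^4,\qquad m=K^{12},\qquad s=\lceil K^{\log K}\rceil.$$
Since $\beta>\gamma$, for large $N$ we have
$$\sum_{n\ge s}g(n)^{-1/\gamma}\le K^{-7}. \tag{2}$$

Let $P\subseteq[s,\infty)$ be finite, and give $\Omega=\prod_{n\in P}g(n)$ the uniform measure. For $J\subseteq P$ let $\|J\|=\sum_{n\in J}\log g(n)$. Then $|J|\le\|J\|/\log s$.

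A *pattern* $a$ is the restriction of a member of $\Omega$ to some $J\subseteq P$. Its *weight* is $\|a\|=\|J\|$. It *covers* its extensions in $\Omega$, which have measure $2^{-\|a\|}$.

**Claim 4.5.** *Let $\mathcal F$ be a family of patterns of weight at most $m$ that covers a set of measure at least $K^{-2}$. Then there is a list of $2^{O((\log K)^2)}$ members of $\mathcal F$, with repetitions allowed, such that each query is met by at most a fraction $1/K$ of the list.*

*Proof.* A *sunflower with kernel $a$* is a list of $m^2$ patterns that have a common domain $J$ with $|J|\le m$, all extend $a$, and pairwise differ at every position of $J\setminus\operatorname{dom}a$. If $a$ avoids a query, then at most $Lm$ entries of the sunflower meet it.

Fix $\lambda$ with $1/\gamma<\lambda<1$. Let $\mathcal G$ be a set of patterns with domain $J$, where $\|J\|\le m$, that covers measure at least $2^{-\|J\|/\gamma}$. We show that $\mathcal G$ contains a sunflower whose kernel has weight at most $\lambda\|J\|$.

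Let $\mathcal G_a$ be the set of members extending $a$, and choose $a$ to maximize $m^{3|a|}\,|\mathcal G_a|$. At a position of $J\setminus \operatorname{dom}a$, any given value is then taken by at most a fraction $m^{-3}$ of $\mathcal G_a$. So we can greedily choose a sunflower in $\mathcal G_a$ with kernel $a$. Comparing $a$ with the empty pattern gives
$$m^{3|a|}\,2^{\|J\|-\|a\|}\ge|\mathcal G|\ge2^{\|J\|-\|J\|/\gamma}.$$
Hence
$$\|a\|\le\frac{\|J\|}\gamma+\|J\|\,\frac{3\log m}{\log s}\le\lambda\|J\|.$$

Put $\mathcal F_0=\mathcal F$. Let $\mathcal F_{d+1}$ consist of the kernels of weight at most $\lambda^{d+1}m$ of sunflowers in $\mathcal F_d$. By the previous paragraph, the members of $\mathcal F_d$ with domain $J$ that extend no member of $\mathcal F_{d+1}$ cover measure less than $2^{-\|J\|/\gamma}$. For $J=\emptyset$ there are no such members. By (2), each step therefore loses measure at most
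$$\sum_{J\ne\emptyset}2^{-\|J\|/\gamma}\le 2K^{-7}.$$

For some $D=O(\log m)$ we have $\lambda^Dm<1$, while $\mathcal F_D$ still covers positive measure. So the empty pattern is in $\mathcal F_D$. Unfolding the sunflowers gives an $m^2$-branching tree of depth $D$ with the empty pattern at its root and members of $\mathcal F$ at its leaves.

A leaf that meets a given query has a first ancestor meeting it, and the parent of that ancestor avoids it. So the fraction of such leaves is at most $DL/m\le1/K$. ∎

### 4.3. Eliminating a round

The next claim is the central step.

**Claim 4.6.** *Let $C\subseteq M^N$, and let $F_y$ ($y\in C$) be $(g,L,s)$-queries such that $\mathrm{sc}_K(C_w)\ge\psi$ for all $w$. Then $\mathrm{sc}_{K'}(C)\ge\psi-o(1)$, where $K'=2^{O((\log K)^2)}$ does not depend on $C$ or the queries.*

*Proof.* We may assume that $\psi\ge-\gamma$. By Fact 2.2(ii), we may assume that the queries are supported on a finite set $P\subseteq[s,\infty)$.

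For $w\in\Omega$ let $Q^w$ attain $\mathrm{sc}_K(C_w)$. Choose $w$ uniformly, and then draw $S=(\xi_1,\dots,\xi_k)$ independently from $Q^w$. Write $\xi_j=(i_j,z_j)$ and $I_0=I(w;S)$. Then $I_0\le k\log(NM)=O(k\log N)$.

*Step 1: exposing the positions that can be guessed from $S$.* We define disjoint sets $J_1,J_2,\dots\subseteq P$. At stage $t$, for each position $n$ not in an earlier set, guess the least among the most likely values of $w(n)$ given $S,J_1,\dots,J_{t-1}$. Let $J_t$ be the set of positions at which the guess is right.

Consider any $t\le K^6$. Write $\mathbf J=(J_1,\dots,J_t)$, and let $J$ be the union of these sets. By (2),
$$\sum_{\mathbf J}2^{-\|J\|/\gamma}\le\prod_{n\in P}\big(1+K^6g(n)^{-1/\gamma}\big)\le2,$$
so $H(\mathbf J)\le\mathbb E\|J\|/\gamma+1$.

The pair $(S,\mathbf J)$ determines $w{\restriction}J$, and $\mathbf J$ is a function of $(w,S)$. Hence
$$\mathbb E\|J\|\le I(w;S,\mathbf J)=I_0+H(\mathbf J\mid S).$$
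Since $H(\mathbf J)=I(S;\mathbf J)+H(\mathbf J\mid S)$, these two bounds give
$$\gamma\, I(S;\mathbf J)+(\gamma-1)H(\mathbf J\mid S)\le I_0+\gamma.$$
As $\gamma>1$, we conclude that
$$\gamma\, I(S;\mathbf J)\le I_0+\gamma\qquad\text{and}\qquad\mathbb E\|J\|=O(k\log N). \tag{3}$$

In particular, some stage among the first $K^6$ has an expected number $O(k\log N/K^6)$ of correct guesses. From now on, $\mathbf J$ and $J$ refer to the stages before that one. Then (3) holds, and
$$\kappa_0=\sum_{n\in P\setminus J}\max_u\Pr[w(n)=u\mid S,\mathbf J]$$
has expectation $O(1/K)$.

The guesses are symmetric in the entries of $S$. So the law of $(w,\mathbf J,S)$ is invariant under permuting these entries.

*Step 2: a transcript.* Start with $\mathbf J$ as the only known data. For $j=1,\dots,k$, perform $K^2$ guessing stages and then reveal $\xi_j$. Let $\Theta_{j,t}$ be the data known just before stage $(j,t)$.

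At that stage, for each $n\in J$ not yet guessed correctly in this step of the proof, guess the least among the most likely values of $w(n)$ given $\Theta_{j,t}$. Add the set $A_{j,t}$ of correct guesses to the data. Let $\mathbf A$ be the array of all these sets. Given $\mathbf J$, it is specified by one of $kK^2+1$ labels for each element of $J$. So
$$H(\mathbf A\mid\mathbf J)\le \mathbb E|J|\cdot\log(kK^2+1)=o(k\log N). \tag{4}$$

By induction, $\Theta_{j,t}$ is a function of $\mathbf J$, $w{\restriction}J$ and $\xi_{<j}$. This has two consequences. It is a function of $(S,\mathbf J)$, and given it the tokens $\xi_j,\dots,\xi_k$ are exchangeable.

Choose $j\le k-K$ and $t\le K^2$ uniformly and independently of everything else. Put $\Theta=(j,t,\Theta_{j,t})$ and $\pi=(\xi_j,\dots,\xi_{j+K-1})$. We use the following functions of $\Theta$:

- $a_\Theta$ is the pattern formed by the correct guesses made so far in Step 2. Thus $w$ extends $a_\Theta$.
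- $Q_\Theta$ is the law of $\xi_j$ given $\Theta$.
- $\kappa_1(\Theta)=\sum_{n\in J\setminus\operatorname{dom}a_\Theta}\max_u\Pr[w(n)=u\mid\Theta]$.
- $d(\Theta)$ is the total variation distance between the law of $\pi$ given $\Theta$ and the product $Q_\Theta^K$.

The sets $A_{j,t}$ are disjoint subsets of $J$. Hence
$$\mathbb E\kappa_1\le\frac{\mathbb E|J|}{(k-K)K^2}=O(1/K).$$

To bound $d$, let $e_j=H(\xi_j\mid\Theta_{j,1})$. By exchangeability, $e_j$ is nonincreasing in $j$. For fixed $(j,t)$, the expected relative entropy of the conditional law of $\pi$ with respect to $Q_\Theta^K$ equals
$$\sum_{l=1}^{K-1}\Big(H(\xi_{j+l}\mid\Theta_{j,t})-H(\xi_{j+l}\mid\Theta_{j,t},\xi_j,\dots,\xi_{j+l-1})\Big)\le K(e_j-e_{j+K}).$$
The average of the right side over $j$ is at most $K^2\log(NM)/(k-K)=O(1/K)$. By Pinsker's inequality, $\mathbb E\,d=o(1)$.

*Step 3: the entropy is preserved.* Let $c_j=I(\xi_j;\mathbf J,\mathbf A\mid\xi_{<j})$. By the chain rule, (3) and (4),
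$$\gamma\sum_{j\le k}c_j=\gamma\, I(S;\mathbf J,\mathbf A)\le I_0+o(k\log N).$$
Since $\Theta_{j,t}$ is a function of $(\mathbf J,\mathbf A,\xi_{<j})$, we have
$$H(\xi_j\mid\Theta_{j,t})\ge H(\xi_j\mid\xi_{<j})-c_j$$
and
$$H(i_j\mid\Theta_{j,t})\ge H(i_j\mid\xi_{<j})-c_j\ge H(i_j\mid w)-c_j.$$
Also $\sum_jH(\xi_j\mid\xi_{<j})=H(S)=I_0+kH(\xi_1\mid w)$.

Add the first inequality to $\gamma-1$ times the second, and sum over $j\le k$. The two occurrences of $I_0$ cancel. Omitting the last $K$ values of $j$ changes the sum by $O(K\log N)$. Therefore
$$\mathbb E\,\Psi(Q_\Theta)\ge\mathbb E\,\Psi(Q^w)-o(1). \tag{5}$$

*Step 4: selecting transcripts.* Define
$$\mathrm{err}(\Theta)=\mathbb E[\mathrm{val}(C_w,\pi)\mid\Theta]+d(\Theta)+L\Big(\mathbb E[\kappa_0\mid\Theta]+\kappa_1(\Theta)+\frac{\|J\|}{\sqrt m}\Big).$$
The first term has expectation $\mathbb E\,\mathrm{val}_K(C_w,Q^w)$. The other terms have expectation $o(1)$. So by (5), the quantity
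$$G(\Theta)=\Psi(Q_\Theta)-\gamma\,\mathrm{err}(\Theta)$$
has expectation at least $\psi-o(1)$.

Call $\Theta$ *good* if $G(\Theta)\ge\mathbb EG-1/\log N$. Since $G\le\alpha+\gamma$, this happens with probability $\Omega(1/\log N)\ge K^{-2}$. A good $\Theta$ has $\mathrm{err}(\Theta)=O(1)$, and hence $\|a_\Theta\|\le\|J\|\le m$.

As $w$ is uniform and extends $a_\Theta$, the patterns of the good transcripts cover measure at least $K^{-2}$. Claim 4.5 gives good transcripts $\Theta^1,\dots,\Theta^p$, with $p=2^{O((\log K)^2)}$, such that each query is met by at most a fraction $1/K$ of their patterns. Let $Q$ be the average of the distributions $Q_{\Theta^c}$.

*Step 5: the value of $Q$.* For each $c\le p$, draw $m$ independent copies of $(w,S)$ conditioned on $\Theta=\Theta^c$. We call these $pm$ independent copies *branches*. Each branch has its own tuple $\pi$. Let $\Pi$ be the concatenation of these tuples, and choose $y\in C$, as a function of $\Pi$, to attain $\mathrm{val}(C,\Pi)$. (The case $C=\emptyset$ is trivial.)

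If the $w$ of a branch avoids $F_y$, then $y\in C_w$. In that case $y$ contains at most a fraction $\mathrm{val}(C_w,\pi)$ of that branch's tuple. It remains to bound the expected fraction of branches whose $w$ meets $F_y$. There are three kinds of positions at which this can happen.

*Positions outside $J$.* Condition on the pairs $(S,\mathbf J)$ of all branches. This fixes $y$. Since $\Theta_{j,t}$ is a function of $(S,\mathbf J)$, the $w$ of each branch then has its usual conditional law given its own $(S,\mathbf J)$. So it meets $F_y$ outside $J$ with probability at most $L\kappa_0$.

*Positions in $\operatorname{dom}a_{\Theta^c}$.* These affect at most a fraction $1/K$ of the branches, by the choice of the transcripts.

*Positions $n\in J\setminus\operatorname{dom}a_{\Theta^c}$.* Consider the empirical distribution of $w(n)$ over the $m$ branches belonging to $c$. Its expected Euclidean distance from the law of $w(n)$ given $\Theta^c$ is at most $m^{-1/2}$. The fraction of these branches meeting $F_y$ at $n$ is at most $L$ times the largest empirical frequency, whatever $y$ is. Summing over $n$ gives an expected fraction at most $L\big(\kappa_1(\Theta^c)+|J|/\sqrt m\big)$.

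Finally, the tuple of a branch can be coupled with $K$ independent draws from $Q_{\Theta^c}$ so that they are equal except with probability $d(\Theta^c)$. Together with Fact 4.4, these bounds give
$$\mathrm{val}_{pmK}(C,Q)\le\frac1p\sum_{c\le p}\mathrm{err}(\Theta^c)+o(1).$$
By the concavity of $\Psi$,
$$\mathrm{sc}_{pmK}(C)\ge\frac1p\sum_{c\le p}G(\Theta^c)-o(1)\ge\psi-o(1).\qquad∎$$

It remains to include the positions below $s$. Let $K^+=2^{\lceil\log K\rceil^3}$.

**Claim 4.7.** *Let $F_y$ ($y\in C$) be $(g,L,\ell)$-queries such that $\mathrm{sc}_K(C_w)\ge\psi$ for all $w$. Then $\mathrm{sc}_{K^+}(C)\ge\psi-\gamma\sigma-o(1)$.*

*Proof.* Let $p=s^2$. For $c<p$, define a string $w^c$ of length $s$ by $w^c(n)=c\bmod g(n)$. The number of these strings that meet a given query is at most
$$\sum_{\ell\le n<s}L\lceil p/g(n)\rceil\le\sigma p+Ls.$$

Let $C^c=\{y\in C:w^c\text{ avoids }F_y\}$. Apply Claim 4.6 to $C^c$, using the parts of the queries from position $s$ onwards. This gives $\mathrm{sc}_{K'}(C^c)\ge\psi-o(1)$. Let $Q_c$ attain this score, and let $Q$ be the average of the $Q_c$.

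Each $y\in C$ lies in $C^c$ for all but a fraction $\sigma+L/s$ of the indices $c$. By Fact 4.4,
$$\mathrm{val}_{pK'}(C,Q)\le\frac1p\sum_{c<p}\mathrm{val}_{K'}(C^c,Q_c)+\sigma+o(1).$$
Now use the concavity of $\Psi$ and the inequality $pK'\le K^+$. ∎

*Proof of Theorem 4.1, completed.* Put $K_0=\lceil\log N\rceil$ and $K_{j+1}=K_j^+$. Then $\log K_r=(\log\log N)^{O(1)}$, so $K_r=N^{o(1)}$.

By Claims 4.3 and 4.7 and induction on $j\le r$, each $C\subseteq M^N$ of rank $\le j$ satisfies
$$\mathrm{sc}_{K_j}(C)\ge\gamma-j\gamma\sigma-o(1).$$
We have $\gamma(1-r\sigma)>\alpha$. So the second part of Claim 4.3 shows that $M^N$ has rank $>r$ for large $N$. ∎

## 5. A proper hierarchy in the weak degrees

We now pass from finite sets to trees. Fix an integer $d\ge1$. In this section a *tree* is a nonempty set of strings below $p_d$ that is closed under prefixes and has no leaves. The *full tree* consists of all such strings.

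Let $T^b_\tau$ be the set of extensions of $\tau$ of length $b$ in $T$. We call $T$ *$r$-rich* for given parameters if for each $\tau\in T$ some $T_\tau^b$ has rank $>r$. Richness is preserved when $T$ is restricted to the strings comparable with one of its nodes.

**Definition 5.1.** A *$(g,L)$-system* on $T$ is a nonempty set $\mathcal P$ of pairs $(\tau,G)$, where $\tau\in T$ and $G$ is a finite initial segment of a $(g,L,0)$-query, with the following property. If $(\tau,G)\in\mathcal P$, $\tau\preceq\tau'\in T$ and $m\in\omega$, then there is $(\tau'',G')\in\mathcal P$ with $\tau'\preceq\tau''$, $G\preceq G'$ and $|G'|\ge m$.

The next lemma answers the queries of a system at the cost of one unit of rank.

**Lemma 5.2.** *Let $\mathcal P$ be a $(g,L)$-system on $T$. Let $\Lambda$ be a nonempty countable set of pairs $(r,\mathsf p)$, where $\mathsf p=(h,g',2L,\ell)$ and $g'\le g$. Suppose that $T$ is $(r+1)$-rich for $\mathsf p$ whenever $(r,\mathsf p)\in\Lambda$.*

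*Then there are a tree $T'\subseteq T$, a function $v<g$, numbers $m_0<m_1<\cdots$ and finite sets $\mathcal P_s\subseteq\mathcal P$ such that:*

(a) *$T'$ is $r$-rich for $\mathsf p$ whenever $(r,\mathsf p)\in\Lambda$.*

(b) *The strings in $\mathcal P_s$ lie in $T'$ and have length at least $s$. Each path of $T'$ extends one of them.*

(c) *$g(m_s)>L|\mathcal P_s|$. If $(\tau,G)\in\mathcal P_s$, then $|G|\ge m_s$ and $v(n)\notin G(n)$ for all $n<m_s$.*

*If $T$, $g$ and $\Lambda$ are given computably and $\mathcal P$ is c.e., then $T'$ and $v$ are computable.*

*Proof.* List the members of $T\times\Lambda$, each infinitely often. Write the $s$-th entry as $(\rho_s,(r_s,\mathsf p_s))$, with $\mathsf p_s=(h_s,g_s,2L,\ell_s)$. Along with (c), we maintain
$$m_s\ge\ell_s\qquad\text{and}\qquad g_s(m_s)>2L|\mathcal P_s|. \tag{6}$$
To begin, choose $m_0$ large and let $\mathcal P_0$ consist of one pair $(\tau,G)$ with $|G|\ge m_0$. Choose $v{\restriction}m_0$ to avoid $G$.

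At stage $s$, pick $(\tau,G)\in\mathcal P_s$, with $\tau\succeq\rho_s$ if possible. Find $b$ such that $C=T_\tau^b$ has rank $>r_s+1$ for $\mathsf p_s$. Choose $m_{s+1}>m_s$ so large that (6) will hold at $s+1$ if $|\mathcal P_{s+1}|\le|\mathcal P_s|+|C|$.

For each $y\in C$, choose $(\tau_y,G_y)\in\mathcal P$ with $\tau_y\succeq y$ and $G_y\succeq G$. Also extend each of the other pairs of $\mathcal P_s$ within $\mathcal P$. Arrange that all the new strings have length at least $s+1$, and all the new query segments have length at least $m_{s+1}$.

For $m_s\le n<m_{s+1}$, let $E(n)$ be the union of the $n$-th entries of the extended other pairs. By (6), $|E(n)|<g_s(n)/2$. So there is an at most two-to-one map $e_n$ from $g_s(n)$ into $g_s(n)\setminus E(n)$. Put $F_y(n)=e_n^{-1}[G_y(n)]$ at these positions, and $F_y(n)=\emptyset$ elsewhere. These are $(g_s,2L,\ell_s)$-queries.

Hence there is $w<g_s$ such that $C_w$ has rank $>r_s$. Set $v(n)=e_n(w(n))$ for $m_s\le n<m_{s+1}$. Let $\mathcal P_{s+1}$ consist of the extended other pairs and the pairs $(\tau_y,G_y)$ with $y\in C_w$. Then (c) is maintained.

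Let $T'$ consist of the prefixes of the strings in all the sets $\mathcal P_s$. Every string at one stage has an extension at the next, and every string at the next stage extends one at the former. This gives (b).

If $\rho_s\in T'$ and $s\ge|\rho_s|$, then stage $s$ puts a set of rank $>r_s$ above $\rho_s$ in $T'$. This gives (a). Under the effective hypotheses, all choices can be made by search, using Fact 2.2(ii). ∎

Theorem 4.1 needs the queries to start late. We now remove that restriction.

**Lemma 5.3.** *If $T$ is $r$-rich for $(h,g,2L,\ell)$, then some level of $T$ has rank $>r$ for $(h,g,L,0)$.*

*Proof.* We use induction on $r$. Rank $0$ does not depend on the queries, so the case $r=0$ is clear.

Suppose that $T$ is $(r+1)$-rich for $(h,g,2L,\ell)$, but that each level $b$ has rank $\le r+1$ for $(h,g,L,0)$, via queries $F^b_y$. For a path $x$ of $T$, let $F_x(n)$ be the limit of $F^b_{x\restriction b}(n)$ along a fixed nonprincipal ultrafilter on the numbers $b$.

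Let $\mathcal P$ be the set of pairs $(\tau,G)$, with $\tau\in T$, such that the paths $x$ with $G\prec F_x$ are dense among the paths of $T$ through $\tau$. This is a $(g,L)$-system, because one piece of any finite partition of a dense set is somewhere dense. Lemma 5.2 gives a tree $T'$ that is $r$-rich for $(h,g,2L,\ell)$.

Fix $s$. For each $(\tau,G)\in\mathcal P_s$, choose a path $x\succ\tau$ of $T$ with $G\prec F_x$. Take $b\ge s$ such that $F^b_{x\restriction b}$ agrees with $F_x$ below $m_s$ for all these finitely many paths. By (c) and Fact 2.2(ii), a single $w<g$ avoids all the queries $F^b_{x\restriction b}$.

So the strings $x{\restriction}b$ form a set of rank $\le r$ for $(h,g,L,0)$. By (b), its restriction to length $s$ is level $s$ of $T'$. Thus every level of $T'$ has rank $\le r$, contrary to the induction hypothesis. ∎

**Proposition 5.4.** *Let $0<\alpha<\beta$, with $\beta\ge1$ and $\alpha<d$. For all $r$ and $L$, the full tree is $r$-rich for $(p_\alpha,p_\beta,L,0)$.*

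*Proof.* If $\beta=1$, apply Lemma 3.2 to a rational in $[\alpha,1)$ and use Fact 2.2(i).

If $\beta>1$, choose $\alpha_1$ with $\max(1,\alpha)<\alpha_1<\beta$. Choose $\ell$ so large that Theorem 4.1 applies to $\alpha_1,\beta,r,2L,\ell$. For large $N$, the number $M=p_\alpha(2N)$ is at most $N^{\alpha_1}$ and at most $p_d(N)$.

Thus above any node of the full tree there is a copy of $M^N$ on the positions $[N,2N)$, where $p_\alpha\le M$. So the full tree is $r$-rich for $(p_\alpha,p_\beta,2L,\ell)$. Now apply Lemma 5.3 above each node. ∎

*Proof of Theorem 1.1(2).* Take $d>\alpha+1$. A *condition* is a pair $(T,\beta_0)$ such that:

- $T$ is a computable tree, and $\beta_0$ is a rational with $\alpha<\beta_0\le d$ and $\beta_0\ge1$;
- $T$ is $r$-rich for $(p_{\alpha'},p_{\beta'},2,0)$ for every $r$ and all rationals $0<\alpha'<\beta'\le\beta_0$ with $\beta'\ge1$.

We extend a condition by shrinking $T$ and lowering $\beta_0$. By Proposition 5.4, the full tree with $\beta_0=d$ is a condition. We meet two kinds of requirements.

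First, let $z<p_\alpha$ be computable, and let $a\in\omega$. Choose a rational $\alpha'\in(\alpha,\beta_0)$ and a node $\tau\in T$ of length at least $a$. Some $T^b_\tau$ has rank $>0$ for the bound $p_{\alpha'}$. One of its members agrees with $z$ at a position $n\ge|\tau|$. For otherwise, changing $z$ below $|\tau|$ would give a witness for rank $0$. Restrict $T$ to this member.

Second, let $\Phi$ be a Turing functional, and let $\beta>\alpha$ be a rational with $\beta\ge1$. Lower $\beta_0$ if necessary so that $\beta_0\le\beta$. If there are $\tau\in T$ and $n$ such that $\Phi(n)$ diverges on all extensions of $\tau$ in $T$, restrict $T$ to $\tau$.

Otherwise consider the pairs $(\tau,G)$ with $\tau\in T$ such that, for each $n<|G|$, the computation $\Phi^\tau(n)$ converges and
$$G(n)=\{\Phi^\tau(n)\}\cap\{0,\dots,p_\beta(n)-1\}.$$
They form a c.e. $(p_\beta,1)$-system. Apply Lemma 5.2, with $\Lambda$ listing all the richness requirements for a condition. We obtain a condition $(T',\beta_0)$ and a computable $v<p_\beta$. By (b) and (c), for each path $f$ of $T'$ the function $\Phi^f$ is total and differs from $v$ everywhere.

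There are countably many requirements. Meet them along a descending sequence of conditions, and let $f$ be a common path of the trees. Then $f\in\mathrm{IOE}(n^\alpha)$, and $f$ computes no member of $\mathrm{IOE}(n^\beta)$ for any rational $\beta>\alpha$ with $\beta\ge1$. The statement for real $\beta$ follows by monotonicity. ∎

## 6. Analog of the hierarchy for cardinal characteristics

We prove Theorem 1.3(2). Let $h=p_\alpha$ and $g=p_\beta$, and take an integer $d>\alpha$. By Proposition 5.4 and Fact 2.2(i), we can split $\omega$ into consecutive intervals $D_k$, for $k\ge1$, such that
$$X_k=\prod_{n\in D_k}p_d(n)$$
has rank $>k$ for $(h,g,k,0)$.

A *test* is a sequence of sets $C_k\subseteq X_k$ that all have rank $\le r$ for $(h,g,L,0)$, for some fixed $r$ and $L$. It *captures* $x$ if $x{\restriction}D_k\in C_k$ for almost all $k$. Since $C_k\ne X_k$ for large $k$, the set of captured functions is meager. Ranks are absolute, as they concern finite objects.

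Add $\aleph_3$ Cohen reals $x_\xi<p_d$. Each test lies in the extension by countably many of them. Hence:

$(*)$ Each test captures only countably many of the $x_\xi$.

Let $\mathbb E$ be the following forcing. A condition is a pair $(s,U)$, where $s$ is a string below $g$ and $U$ is a set of fewer than $g(|s|)$ functions. We let $(t,U')\le(s,U)$ if $t\succeq s$, $U'\supseteq U$, and $t(n)\ne u(n)$ for all $u\in U$ and $|s|\le n<|t|$.

The conditions with $2|U|<g(|s|)$ are dense, so $\mathbb E$ is $\sigma$-linked. The generic function is below $g$ and is eventually different from every function in the ground model.

**Lemma 6.1.** *Finite support iterations of $\mathbb E$ preserve $(*)$.*

*Proof.* First consider one step. Suppose a condition forces that $\dot C$ is a test with parameters $r,L$ that captures uncountably many $x_\xi$. Then there are an uncountable set $W$, a string $s$, a number $k_0$, and stronger conditions $(s,U_\xi)$ for $\xi\in W$, such that $(s,U_\xi)$ forces
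$$\forall k\ge k_0\ \ x_\xi{\restriction}D_k\in\dot C_k.$$
Put $C'_k=\{x_\xi{\restriction}D_k:\xi\in W\}$ for $k\ge k_0$, and $C'_k=\emptyset$ for $k<k_0$.

For each $y\in C'_k$ choose one $\xi$ that represents it. Let $F_y$ be the query that is empty below $|s|$ and has
$$F_y(n)=\{u(n):u\in U_\xi,\ u(n)<g(n)\}\qquad\text{for }n\ge|s|.$$
Given $w<g$, the finitely many chosen conditions whose queries are avoided by $w$ have a common extension. To obtain it, prolong $s$ along $w$ until $g$ exceeds the size of the union of their second components.

This extension forces $(C'_k)_w\subseteq\dot C_k$. So $(C'_k)_w$ has rank $\le r$. Thus $C'$ is a ground model test, with parameters $r+1$ and $\max(L,g(|s|))$. It captures $x_\xi$ for every $\xi\in W$, contrary to $(*)$.

At a limit stage of uncountable cofinality, every test has appeared earlier. Suppose that $(*)$ first fails at a stage $\delta$ of countable cofinality. As above, we obtain conditions $q_\xi$ for uncountably many $\xi$, with common $\dot C,r,L,k_0$. We may assume that they all belong to one earlier stage $\mathbb P_\eta$.

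By the ccc, some $\mathbb P_\eta$-generic filter $G$ contains uncountably many $q_\xi$. In the extension by $G$, let
$$C'_k=\{x_\xi{\restriction}D_k:q_\xi\in G\}\qquad(k\ge k_0).$$
Each $C'_k$ is finite, so a single member of $G$ forces $C'_k\subseteq\dot C_k$. Hence these sets form a test, and $(*)$ already fails at stage $\eta$. This is a contradiction. ∎

Now iterate $\mathbb E$ with finite support for $\omega_2$ steps. Every family of at most $\aleph_1$ functions appears at an intermediate stage, and the next generic is eventually different from all its members. Therefore $\mathfrak b_\beta\ge\aleph_2$, and the generics show that $\mathfrak d_\beta\le\aleph_2$.

For any $y<h$, the members of $X_k$ that differ from $y$ everywhere on $D_k$ form a set of rank $0$. By $(*)$, we have $x_\xi\ne^*y$ for only countably many $\xi$. So any $\aleph_1$ of the $x_\xi$ witness $\mathfrak b_\alpha\le\aleph_1$. Also, no family of fewer than $\aleph_3$ functions can witness $\mathfrak d_\alpha$.

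Thus $\mathfrak b_\alpha<\mathfrak b_\beta$ and $\mathfrak d_\beta<\mathfrak d_\alpha$ in this model. ∎

## 7. Some open questions

Our separations detect the exponent of a bound, but not factors of the form $n^{o(1)}$.

**Question 7.1.** Is $\mathrm{IOE}(n^2)\equiv_W\mathrm{IOE}(n^2\log n)$?

The proof of Theorem 4.1 treats $\alpha$ and $\beta$ as constants, and its sample size grows quasi-polynomially with each round. It does not classify bounds of superpolynomial growth.

**Question 7.2.** For which reals $1<a<b$ do the bounds $2^{(\log n)^a}$ and $2^{(\log n)^b}$ give the same Muchnik degree?
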